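# The exact number of positive solutions of the one-dimensional Hénon equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the positive solutions of $u''+|x|^\alpha u^p=0$, $u(\pm1)=0$, for all $p>1$ and $\alpha>0$. There is exactly one if $\alpha\le\alpha_*(p)$ and there are exactly three if $\alpha>\alpha_*(p)$. The threshold is strictly decreasing in $p$ and satisfies $9/4<(p-1)\alpha_*(p)<3$. The alternative "one or three" holds for a class of weights that also contains the Moore–Nehari equation. In every dimension $N\ge2$, we prove that the Morse index of the positive radial Hénon solution is monotone in both parameters, and that its curve in $p$ has exactly $\lceil\alpha/2\rceil$ bifurcation points.

## 1. Introduction

Let $B\subset\mathbb R^N$ be the unit ball. The Hénon problem is

$$-\Delta u=|x|^\alpha u^p,\quad u>0\ \text{ in }B,\qquad u=0\ \text{ on }\partial B. \tag{1}$$

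We call $(p,\alpha)$ *admissible* if $\alpha>0$ and $1<p<p_\alpha$, where $p_\alpha=\frac{N+2+2\alpha}{N-2}$ for $N\ge3$ and $p_\alpha=\infty$ for $N\le2$. In this range there is a unique radial solution $U$ [Ni, NN]. For $N=1$, radial means even. Smets, Su and Willem [SSW] discovered that ground states lose their symmetry when $\alpha$ is large.

### Previous results

For $N=1$, the best results known to me are the following.

* Tanaka [T1] proved that there are at least three solutions if $(p-1)\alpha\ge4$, and only one if $\alpha$ and $p-1$ are small.
* Sim and Tanaka [ST] found a symmetry-breaking bifurcation point and an unbounded continuum issuing from it.
* Du [Du] enlarged the uniqueness region in September 2026, using a Bessel-function criterion that applies only when $p<2$. That paper notes that its estimates do not locate the transition between uniqueness and multiplicity.

These results leave open how many solutions there are, whether the transition happens only once, and whether non-even solutions can exist while $U$ still has Morse index one.

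For $N\ge2$, Amadori [A], extending [AG1], found *at least* $\lceil\alpha/2\rceil$ bifurcation points on the curve $p\mapsto U$. The Morse index was known for $p$ near $1$ and near $p_\alpha$; see [A, §3]. For $N\ge3$, Kübler and Weth [KW] proved that the relevant eigenvalue is monotone in $\alpha$ *when $\alpha$ is large*. For $N=2$, monotonicity in $\alpha$ follows from a change of variables.

### New results

**Theorem 1.** Let $N=1$. There is a continuous, strictly decreasing function $\alpha_*:(1,\infty)\to(0,\infty)$ with

$$\frac94<(p-1)\,\alpha_*(p)<3$$

and the following properties.

1. If $0<\alpha\le\alpha_*(p)$, then $U$ is the only solution of (1). It has Morse index 1, and it is degenerate exactly when $\alpha=\alpha_*(p)$.
2. If $\alpha>\alpha_*(p)$, then (1) has exactly three solutions: $U$ and a non-even pair $u_\alpha(\pm x)$. All three are nondegenerate. The solution $U$ has Morse index 2. The other two have Morse index 1 and are the ground states.
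3. The non-even solutions form two continuous curves in $C^2[-1,1]$, parametrized by $\alpha>\alpha_*(p)$. Both tend to $U$ as $\alpha\downarrow\alpha_*(p)$.

Thus the whole solution set is a single pitchfork, with no folds, secondary bifurcations or isolated components.

The count comes from a theorem about the more general problem

$$-u''+V(|x|)u=h(|x|)u^p,\quad u>0\ \text{ in }(-1,1),\qquad u(\pm1)=0. \tag{2}$$

Here $p>1$, $V\in C^1[0,1]$, $h$ is bounded, and solutions lie in $W^{2,\infty}$. A *ground state* is a solution minimizing $\int(u'^2+Vu^2)\big/(\int h|u|^{p+1})^{2/(p+1)}$. We assume:

* **(H1)** The first Dirichlet eigenvalue of $-d^2/dx^2+V(|x|)$ on $(-1,1)$ is positive.
* **(H2)** For some $a\in[0,1)$, the weight $h$ vanishes on $[0,a)$ and is positive and $C^3$ on $(a,1]$. On $(a,1]$, the function $\rho=h^{-2/(p+3)}$ satisfies $\rho'''-4V\rho'-2V'\rho\le0$.

**Theorem 2.** Under (H1) and (H2), problem (2) has exactly one even solution $U$. Let $\mu$ be the first Dirichlet eigenvalue of $-d^2/dx^2+V-phU^{p-1}$ on $(0,1)$.

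1. If $\mu\ge0$, then $U$ is the only solution. It has Morse index 1 and is degenerate exactly when $\mu=0$.
2. If $\mu<0$, there are exactly three solutions, all nondegenerate. The solution $U$ has Morse index 2. The other two are reflections of each other, have Morse index 1, and are the ground states.

The hypotheses hold for $h=x^\alpha$ and $V=-\lambda$ with $0\le\lambda<\pi^2/4$.

They also hold for the Moore–Nehari weight $h=\mathbf 1_{(a,1]}$ and $V=-\lambda$ with any $\lambda<\pi^2/4$. For this weight, existence of three solutions goes back to [MN]. The bifurcation point for $\lambda=0$ was found in [KST], and multiplicity for $\lambda\ne0$ is studied in [LMZ]. Theorem 2 shows that there are never more than three solutions.

For the last theorem, let $d_j$ be the dimension of the space of spherical harmonics of degree $j$.

**Theorem 3.** Let $N\ge2$ and $\alpha>0$. The radial solution $U$ is degenerate at exactly $\lceil\alpha/2\rceil$ exponents

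$$1<p_1(\alpha)<\dots<p_{\lceil\alpha/2\rceil}(\alpha)<p_\alpha .$$

These are exactly the bifurcation points on the curve $p\mapsto U$. Each $p_j$ is strictly decreasing in $\alpha\in(2j-2,\infty)$. For every admissible $(p,\alpha)$, the Morse index of $U$ is

$$1+\sum_{j:\ p_j(\alpha)<p}d_j .$$

For $N\ge2$ we make no claim about the total number of nonradial solutions.

### Method

Tanaka [T1, T2] detects symmetry breaking by testing the linearized equation on the half interval against functions built from the solution. He uses the generator of scaling and the function $xU-(x-1)^2U'$, which comes from a quadratic vector field.

We use an identity for every solution on the half interval, associated with the vector field $\rho\,\partial_x$. For $V=0$, the error in the identity is proportional to $\rho'''$, which vanishes exactly for quadratic fields. This identity is a generalized Pohozaev identity of the kind used for radial uniqueness in [Y, SW].

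The new step is to differentiate it twice with respect to the logarithmic slope of the solution. This controls the *third* derivative of the shooting curve, which in turn gives the count (§§2–3). Comparison functions give the monotonicity (§4) and, following Tanaka's idea, the bounds on $\alpha_*$ (§5).

## 2. The shooting curve

Assume (H1) and (H2). In this section we use the variable $t=1-x\in[0,1]$ and keep the letters $h,V,\rho$. Primes denote $t$-derivatives. With $T=1-a$, we have $h=0$ on $(T,1]$, while on $[0,T)$

$$h>0,\qquad q:=\tfrac12\rho'''-2V\rho'-V'\rho\ge0 .$$

For $\sigma\ge0$ let $v(t,\sigma)$ solve

$$v''=Vv-\sigma h\,v_+^p,\qquad v(0)=0,\quad v'(0)=1 .$$

By (H1) the linear equation is disconjugate. Variation of constants then gives $v\le v(\cdot,0)$, so $v$ exists on $[0,1]$. Put

$$I=\{\sigma>0:\ v(\cdot,\sigma)>0\text{ on }(0,1]\}.$$

The function $w=v/t$ solves the Volterra equation

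$$w(t)=1+\int_0^t\Big(1-\frac st\Big)\big(Vsw-\sigma hs^pw_+^p\big)\,ds. \tag{3}$$

For $\sigma\in I$ we have $w>0$ on $[0,1]$. By the implicit function theorem, $I$ is open and $w,v'$ depend smoothly on $\sigma\in I$.

For $\sigma\in I$ set $u=\sigma^{1/(p-1)}v$. These are all the solutions of $u''=Vu-hu^p$ with $u(0)=0$ that are positive on $(0,1]$. Define

$$S=-\frac{u'}u,\qquad F_0=u^{p-1},\qquad \phi=\partial_\sigma u,\qquad J=\partial_\sigma S=-\Big(\frac\phi u\Big)'.$$

**Proposition 4.** There is $b>0$ such that $\sigma\mapsto S(1,\sigma)$ is a diffeomorphism of $I$ onto $(-b,\infty)$. Define $F$ by $F(S(1,\sigma))=F_0(1,\sigma)$. Then $F$ is smooth and positive, tends to $0$ at both ends of $(-b,\infty)$, and satisfies

$$F'(s)\ge0\ \Longrightarrow\ F''(s)<0,\qquad\qquad F''(s)\le0\ \Longrightarrow\ F'''(s)>0. \tag{4}$$

*Proof.* In Steps 1–5 we fix $\sigma\in I$.

**Step 1: differential equations.** The function $\phi$ solves the linearized equation, with $\phi(0)=0<\phi'(0)$. Since $u^2J=u'\phi-u\phi'$,

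$$u^2J=(p-1)\int_0^t hu^p\phi . \tag{5}$$

Thus $J>0$ for small $t>0$. Let $(0,t_1)\subset(0,1)$ be the maximal initial interval on which $J>0$. There we define

$$\mathcal D=J^{-1}\partial_\sigma,\qquad F_j=\mathcal D^jF_0 .$$

So $\mathcal D$ is differentiation with respect to $S$ at fixed $t$. In particular $F_1=(p-1)u^{p-2}\phi/J$ has the sign of $\phi$.

We have $S'=S^2-V+hF_0$ and $F_0'=-(p-1)SF_0$. Hence $J'=(2S+hF_1)J$, and for any $f$,

$$(\mathcal Df)'=\mathcal D(f')-(2S+hF_1)\,\mathcal Df . \tag{6}$$

The $F_j$ are locally Lipschitz in $t$. Applying (6) three times gives, for $t\neq T$,

$$\begin{aligned}
F_1'&=-(p-1)F_0-\big((p+1)S+hF_1\big)F_1,\\
F_2'&=-2pF_1-\big((p+3)S+3hF_1\big)F_2,\\
F_3'&=-3(p+1+hF_2)F_2-\big((p+5)S+4hF_1\big)F_3 .
\end{aligned} \tag{7}$$

The main task is to show that the factor $p+1+hF_2$ is positive.

**Step 2: behaviour as $t\downarrow0$.** Put $\varepsilon=\sigma t^{p+1}$ and $W(y)=v(ty)/t$ for $0\le y\le1$. Then

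$$W_{yy}=t^2V(ty)W-\varepsilon h(ty)W^p,\qquad W(0)=0,\quad W_y(0)=1,$$

and

$$tS=-\frac{W_y(1)}{W(1)}=:\mathcal A(\varepsilon,t),\qquad t^2F_0=\varepsilon W(1)^{p-1}=:\mathcal B(\varepsilon,t).$$

By the analogue of (3), the functions $\mathcal A,\mathcal B$ and all their $\varepsilon$-derivatives are continuous near $(0,0)$. Write $h_0=h(0)>0$. At $t=0$,

$$W=y-\frac{\varepsilon h_0y^{p+2}}{(p+1)(p+2)}+O(\varepsilon^2).$$

So at $(0,0)$ we have $\mathcal A=-1$, $\mathcal A_\varepsilon=h_0/(p+2)$ and $\mathcal B_\varepsilon=1$. Since $\mathcal D=t\mathcal A_\varepsilon^{-1}\partial_\varepsilon$, there are finite limits

$$tS\to-1,\qquad tF_1\to c_1=\frac{p+2}{h_0},\qquad F_2\to c_2,\qquad \frac{F_3}t\to c_3 .$$

By (7), $tF_2'\to-2pc_1-(2p+3)c_2$. This limit vanishes because $F_2$ is bounded. Therefore

$$c_2=-\frac{2pc_1}{2p+3}<0,\qquad p+1+h_0c_2=\frac{p+3}{2p+3}>0 .$$

Similarly $F_3'\to-3(p+1+h_0c_2)c_2-(3p+3)c_3$. This limit must equal $c_3$, so $c_3>0$. Thus, for small $t>0$,

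$$F_1>0,\qquad F_2<0,\qquad p+1+hF_2>0,\qquad F_3>0. \tag{8}$$

**Step 3: the Pohozaev function and its derivatives.** On $[0,T)$ put

$$P=\rho u'^2-\rho'uu'+\big(\tfrac12\rho''-\rho V\big)u^2+\tfrac2{p+1}\rho hu^{p+1}.$$

Using $(p+3)\rho'h+2\rho h'=0$, we find $P'=qu^2\ge0$. Also $P(0)>0$. Hence $E_0:=P/u^2$ is positive and satisfies $E_0'=q+2SE_0$. On $(0,\min\{t_1,T\})$ we have

$$\begin{aligned}
E_0&=\rho S^2+\rho'S+\tfrac12\rho''-\rho V+\tfrac2{p+1}\rho hF_0,\\
E_1:=\mathcal DE_0&=2\rho S+\rho'+\tfrac2{p+1}\rho hF_1,\\
E_2:=\mathcal DE_1&=\tfrac{2\rho}{p+1}\,(p+1+hF_2).
\end{aligned}$$

By (6),

$$E_1'=2E_0-hF_1E_1,\qquad E_2'=(2-hF_2)E_1-2(S+hF_1)E_2 .$$

Step 2 gives $tE_1\to2\rho(0)/(p+1)>0$. Since $(u^2J)'=hF_1u^2J$,

$$(u^2JE_1)'=2u^2JE_0>0. \tag{9}$$

Thus $E_1>0$.

By (8), $E_2>0$ for small $t$. At a first zero of $E_2$ we would have $hF_2=-(p+1)$, and so $E_2'=(p+3)E_1>0$. This is impossible. Therefore

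$$p+1+hF_2>0\quad\text{on }(0,t_1)\setminus\{T\}, \tag{10}$$

the inequality being trivial where $h=0$.

**Step 4: $J>0$ on $(0,1]$.** Suppose that $J(t_1)=0$. By (5), $u^2J$ is constant on $[T,1]$, so $t_1\le T$. The quotient $\phi/u$ decreases on $(0,t_1)$, and the integral in (5) vanishes at $t_1$. Hence $\phi<0$, and so $F_1<0$, just to the left of $t_1$.

The function $S$ is bounded near $t_1$. By (9) there are $c,K>0$ such that, near $t_1$,

$$c\le u^2JE_1\le u^2J\,(\rho'+K\rho).$$

In particular $\hat\rho=e^{Kt}\rho$ is increasing there. Since $h=\rho^{-(p+3)/2}$, it follows that

$$u^2J=-(p-1)\int_t^{t_1}hu^p\phi\le C\,(t_1-t)\,\hat\rho(t)^{-(p+3)/2}.$$

Together these inequalities give $\hat\rho^{-(p+3)/2}\hat\rho'\ge c'/(t_1-t)$ with $c'>0$. The left side is integrable up to $t_1$, because $(p+3)/2>1$. The right side is not. This contradiction proves the claim.

**Step 5: signs at $t=1$.** With positive integrating factors $k_j$ on $(0,1]$, system (7) becomes

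$$(k_1F_1)'=-(p-1)k_1F_0,\qquad (k_2F_2)'=-2pk_2F_1,$$

$$(k_3F_3)'=-3k_3(p+1+hF_2)F_2 .$$

By the first equation and (8), $F_1$ is positive up to its first zero, if it has one, and negative afterwards. So $k_2F_2$ is negative for small $t$, strictly decreasing while $F_1>0$, and strictly increasing afterwards. This has two consequences.

* If $F_1(1)\ge0$, then $F_2(1)<0$.
* If $F_2(1)\le0$, then $F_2<0$ on $(0,1)$. The third equation, with (8) and (10), then gives $F_3(1)>0$.

**Step 6: the range of the parameters.** By (H1), $v_0=v(\cdot,0)$ is positive on $(0,1]$. Testing (H1) with $v_0(1-|x|)$ gives $v_0(1)v_0'(1)>0$. Put $b=v_0'(1)/v_0(1)$. Then $I$ contains all small $\sigma>0$, and $(S,F_0)(1,\sigma)\to(-b,0)$ as $\sigma\downarrow0$.

As $\sigma\to\infty$, the functions $\sigma^{1/(p+1)}v(\sigma^{-1/(p+1)}y)$ converge locally uniformly to the solution of $z''+h_0z_+^p=0$, $z(0)=0$, $z'(0)=1$. That solution becomes negative, so $I$ is bounded.

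On $I$ we have $\partial_\sigma\log v=-\int_0^tJ<0$. Hence a positive left endpoint of a component of $I$ would itself belong to $I$, which is impossible. Thus $I=(0,\sigma_*)$.

The function $v(\cdot,\sigma_*)$ is nonnegative, vanishes somewhere in $(0,1]$, and has no double zero. So $v(1,\sigma_*)=0>v'(1,\sigma_*)$, and $(S,F_0)(1,\sigma)\to(\infty,0)$ as $\sigma\uparrow\sigma_*$.

Step 4 now gives the diffeomorphism. Since $F^{(j)}(S(1,\sigma))=F_j(1,\sigma)$, Step 5 gives (4). ∎

## 3. Proof of Theorem 2

We first show that, at equal heights, the graph of $F$ rises more steeply than it falls.

**Lemma 5.** If $s_1<s_2$ and $F(s_1)=F(s_2)$, then

$$F'(s_1)>0>F'(s_2)\qquad\text{and}\qquad F'(s_1)+F'(s_2)>0 .$$

*Proof.* By (4), every critical point of $F$ is a nondegenerate maximum. So there is exactly one, say $s_*$, and $F'$ has the sign of $s_*-s$. In particular $s_1<s_*<s_2$.

Let $\kappa=F''(s_*)<0$. By (4), the function $F''-\kappa$ has positive derivative at each of its zeros. It therefore has the sign of $s-s_*$. Hence

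$$(F'^2-2\kappa F)'=2F'\,(F''-\kappa)<0\qquad\text{for }s\ne s_* .$$

Since $F(s_1)=F(s_2)$, this gives $F'(s_1)^2>F'(s_2)^2$. ∎

**Counting solutions.** Let $u$ solve (2), and put $s=u_x(0)/u(0)$. The two halves $t\mapsto u(\pm(1-t))$ belong to the family of §2, with $S(1)=\pm s$. Thus $F(s)=F(-s)$. Conversely, two halves satisfying this equality glue to a solution.

Solutions therefore correspond bijectively to the zeros of the odd function

$$D(s)=F(s)-F(-s),\qquad |s|<b .$$

The zero $s=0$ gives the unique even solution. By Lemma 5, $D'(s)=F'(s)+F'(-s)>0$ at every zero in $(0,b)$. So there is at most one such zero, and there is none if $D>0$ just to the right of $0$.

* If $F'(0)>0$, then $D'(0)>0$, so there is no positive zero.
* If $F'(0)=0$, then $D'(0)=D''(0)=0$ and, by (4), $D'''(0)=2F'''(0)>0$. Again there is no positive zero.
* If $F'(0)<0$, then $D<0$ just to the right of $0$, while $D(b-)=F(b)>0$. There is exactly one positive zero.

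**Morse indices.** Let $Q$ be the quadratic form of the linearized operator. Consider a half with parameter $s$. Since $\phi/u$ is strictly decreasing, $\phi$ has at most one zero in $0<t\le1$. Also $\phi(1)$ has the sign of $F'(s)$. By Sturm's theorem, the restriction of $Q$ to $H^1_0$ of that half is:

* positive definite if $F'(s)>0$;
* nonnegative with kernel $\mathbb R\phi$ if $F'(s)=0$;
* nondegenerate of index 1 if $F'(s)<0$.

In particular $\mu$ has the sign of $F'(0)$. This proves the stated number of solutions.

Now take a solution with $F'(\pm s)\ne0$. Let $\chi$ equal the corresponding $\phi/\phi(1)$ on each half. The decomposition

$$H_0^1(-1,1)=H^1_0(-1,0)\oplus H_0^1(0,1)\oplus\mathbb R\chi$$

is $Q$-orthogonal. On each half, $\phi'/\phi=-S-(p-1)F_0/F_1$ at $t=1$. Integration by parts gives

$$Q(\chi)=-(p-1)F(s)\,\frac{F'(s)+F'(-s)}{F'(s)\,F'(-s)} .$$

There are three cases, and in each the solution is nondegenerate.

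* If $s\ne0$, Lemma 5 gives $Q(\chi)>0$, and exactly one half has index 1. The Morse index is 1.
* If $s=0$ and $\mu>0$, then $Q(\chi)<0$ and both halves have index 0. The Morse index is 1.
* If $s=0$ and $\mu<0$, then $Q(\chi)>0$ and both halves have index 1. The Morse index is 2.

If $\mu=0$, the odd extension of $\phi$ is an eigenfunction with eigenvalue $0$ and one interior zero. So $U$ is degenerate and has Morse index 1.

Finally, a ground state exists by compactness. It has Morse index at most 1, because it minimizes under a single constraint. When $\mu<0$ it is therefore one of the two non-even solutions, and these have the same energy. ∎

## 4. Monotonicity in all dimensions

Let $N\ge1$, let $(p,\alpha)$ be admissible, and let $U(r)$ be the radial solution of (1). Put

$$n=N-2,\qquad m=N+\alpha,\qquad \tau=\log r\in(-\infty,0).$$

Dots denote $\tau$-derivatives. We use the classical Emden–Fowler (Milne) variables

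$$X=-\frac{rU'}{U},\qquad Y=-\frac{r^{1+\alpha}U^p}{U'},\qquad Z=XY=r^{2+\alpha}U^{p-1},$$

and the mass $M=-r^{N-1}U'=\int_0^rs^{m-1}U^p\,ds$. These are positive and satisfy

$$\begin{aligned}
\dot X&=X(X+Y-n),&\qquad \dot Y&=Y(m-pX-Y),\\
\dot Z&=Z\big(\alpha+2-(p-1)X\big),&\qquad \dot M&=YM .
\end{aligned} \tag{11}$$

As $\tau\to-\infty$, we have $X=O(r^{2+\alpha})$ and $Y\to m$. As $\tau\uparrow0$, we have $X\to\infty$ and $Y\to0$.

**Lemma 6.** $\dot X>0$ and $\dot Y<0$.

*Proof.* By (11) and $p<p_\alpha$,

$$\frac d{d\tau}\Big[r^nU^2X\Big(X-n+\frac{2Y}{p+1}\Big)\Big]=\Big(\frac{2m}{p+1}-n\Big)r^nU^2Z>0 .$$

The bracket tends to $0$ at $-\infty$, so it is positive. Hence $X+Y-n>0$, that is, $\dot X>0$.

Next, $M(pX+Y-m)$ tends to $0$ at $-\infty$ and has derivative $pM\dot X>0$. So it is positive, which means $\dot Y<0$. ∎

Define $\omega=\omega(p,\alpha)\ge0$ by

$$-\omega^2=\inf\Big\{\int_{-\infty}^0(\dot\eta^2-pZ\eta^2)\,d\tau:\ \eta\in H_0^1(-\infty,0),\ \|\eta\|_{2}=1\Big\}.$$

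The solution $U$ is obtained by rescaling the radial solution with initial value $1$ at its first zero, which is simple. Hence $Z$ depends continuously on $(p,\alpha)$ in the supremum norm, and $\omega$ is continuous.

The function $Z$ decays exponentially at $-\infty$. So if $\omega>0$, the infimum is attained by a positive $\eta$ with

$$\ddot\eta+(pZ-\omega^2)\eta=0,\qquad \dot\eta(0)<0,\qquad \dot\eta/\eta\to\omega\ \text{ as }\tau\to-\infty .$$

**Proposition 7.** Let $(p,\alpha)\ne(\tilde p,\tilde\alpha)$ be admissible, with $p\le\tilde p$ and $\alpha\le\tilde\alpha$. If $\omega(p,\alpha)>\max\{0,n/2\}$, then $\omega(\tilde p,\tilde\alpha)>\omega(p,\alpha)$.

*Proof.* The pair $(p,\tilde\alpha)$ is admissible, so we may vary one parameter at a time. Tildes mark the quantities belonging to the larger parameter. It suffices to construct a positive $\psi\in H_0^1(-\infty,0)$ such that $\psi\dot\psi\to0$ at both ends and

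$$\ddot\psi+(\tilde p\tilde Z-\omega^2)\psi>0. \tag{12}$$

Indeed, multiplying (12) by $\psi$ and integrating gives $\tilde\omega>\omega$.

**Case A: $\tilde p>p$ and $\tilde\alpha=\alpha$.** We first prove that

$$\tilde Y(\tau)<Y(\tau)\qquad\text{for all }\tau<0. \tag{13}$$

By Lemma 6, $Y=y(\xi)$ is a decreasing function of $\xi=pX\in(0,\infty)$. It satisfies $y(0+)=m$ and

$$\xi y'=f_p(\xi,y):=\frac{y(m-\xi-y)}{\xi/p+y-n}.$$

Likewise $\tilde Y=\tilde y(\tilde p\tilde X)$. Along $\tilde y$, the numerator of $f_{\tilde p}$ is negative and its denominator is positive. Hence $f_{\tilde p}(\xi,\tilde y)<f_p(\xi,\tilde y)$.

Let $d=\tilde y-y$. Then $d'<0$ at every zero of $d$. Since $\partial_yf_p(0,m)=-m/(m-n)<0$, we also have $d'<0$ at every small $\xi$ where $d\ge0$. As $d(0+)=0$, it follows that $d<0$ for small $\xi$, and then for all $\xi$.

The inverse functions therefore satisfy $\tilde\xi(y)<\xi(y)$. By (11),

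$$-\tau=\int_0^{Y(\tau)}\frac{dy}{y(\xi(y)+y-m)}=\int_0^{\tilde Y(\tau)}\frac{dy}{y(\tilde\xi(y)+y-m)} .$$

Both integrands are positive and the second is larger. This proves (13).

Now put $\zeta=Me^{-m\tau/2}$. By (11),

$$\dot\zeta/\zeta=Y-m/2,\qquad \ddot\zeta+(pZ-m^2/4)\zeta=0 .$$

For $G=\eta/\zeta$ we obtain

$$\frac d{d\tau}(\zeta^2\dot G)=\Big(\omega^2-\frac{m^2}4\Big)\zeta^2G. \tag{14}$$

The right side has constant sign. The function $\zeta^2\dot G=\zeta\dot\eta-\dot\zeta\eta$ tends to $0$ at $-\infty$ and is negative at $0$. Hence $\dot G<0$ everywhere.

Take $\psi=\tilde\zeta G$. By (13) and (14),

$$\ddot\psi+(\tilde p\tilde Z-\omega^2)\psi=2\tilde\zeta\,(\tilde Y-Y)\,\dot G>0 .$$

The ratio $\psi/\eta=\tilde M/M$ and its derivative are bounded, so $\psi$ has the required behaviour at both ends.

**Case B: $\tilde\alpha>\alpha$ and $\tilde p=p$.** Put

$$\varphi=e^{-n\tau/2}\eta,\qquad R=-\dot\varphi/\varphi,\qquad \Lambda=\omega^2-n^2/4 .$$

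Then

$$\dot R=R^2-nR+pZ-\Lambda. \tag{15}$$

At $-\infty$ we have $R\to n/2-\omega<0$. Near $0$, both $R$ and $X$ equal $|\tau|^{-1}+O(1)$. We claim that

$$\dot R<p\dot X. \tag{16}$$

Consider the Wronskian

$$\mathcal W=e^{n\tau}(U\dot\varphi-\dot U\varphi)=e^{n\tau}U\varphi\,(X-R).$$

It is positive near $-\infty$, vanishes at $0$, and satisfies

$$\dot{\mathcal W}=e^{n\tau}U\varphi\,\big(\Lambda-(p-1)Z\big).$$

By (11) and Lemma 6, $Z$ is strictly log-concave. So the set where $\dot{\mathcal W}<0$ is an interval. To the left of that interval $\mathcal W>0$, and to the right of it $\mathcal W\le0$. Hence there is $\tau_0\le0$ such that $X>R$ on $(-\infty,\tau_0)$ and $X\le R$ on $[\tau_0,0)$.

Let

$$\delta=p\dot X-\dot R=p(X^2-nX)-(R^2-nR)+\Lambda .$$

Differentiating gives $\dot\delta=(2R-n)\delta+2p(X-R)\dot X$, that is,

$$\frac d{d\tau}(\eta^2\delta)=2p\,\eta^2\,(X-R)\,\dot X .$$

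Thus $\eta^2\delta$ increases strictly up to $\tau_0$ and is nonincreasing afterwards. Its limit at $-\infty$ is $0$, and its limit at $0$ is $(p-1)\dot\eta(0)^2>0$. Hence $\delta>0$, which is (16).

By Lemma 6 we may write $R=\mathcal R(X)$ and $Z=z(X)$ for $X\in(0,\infty)$. Then (16) says that $\mathcal R'<p$. As a function of $X$, the quantity $Y$ solves

$$X\frac{dY}{dX}=\frac{Y(m-pX-Y)}{X+Y-n},\qquad Y(0+)=m .$$

The initial value and the right side both increase strictly with $m$. So the graph for $\tilde m$ starts above the graph for $m$ and cannot touch it. This means $\tilde Z>z(\tilde X)$.

Put $\tilde R=\mathcal R(\tilde X)$, and define $\psi>0$ by $\dot\psi/\psi=n/2-\tilde R$. Equation (15) reads

$$\mathcal R'(X)\big(X^2-nX+z(X)\big)=\mathcal R^2-n\mathcal R+pz(X)-\Lambda .$$

Evaluating this identity at $\tilde X$ gives

$$\begin{aligned}
\frac{\ddot\psi}\psi+p\tilde Z-\omega^2
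&=-\dot{\tilde R}+\tilde R^2-n\tilde R+p\tilde Z-\Lambda\\
&=\big(p-\mathcal R'(\tilde X)\big)\big(\tilde Z-z(\tilde X)\big)>0 .
\end{aligned}$$

At $-\infty$ we have $\dot\psi/\psi\to\omega>0$. Near $0$, the ratio $\psi/\tilde U$ has bounded logarithmic derivative, because $\mathcal R(X)-X$ is bounded as $X\to\infty$. So $\psi$ has the required behaviour at both ends. ∎

### Proof of Theorem 3

Let $N\ge2$ and put $\nu=\omega-n/2$. The substitution $\varphi=r^{-n/2}\eta(\log r)$ identifies $n^2/4-\omega^2=-\nu(\nu+n)$ with the lowest radial eigenvalue $\hat\Lambda$ of

$$-\Delta\varphi-p|x|^\alpha U^{p-1}\varphi=\hat\Lambda\,|x|^{-2}\varphi .$$

Thus $\nu$ is the number denoted $J_1(p)$ in [A, §3]. We use the following published facts.

* We have $\nu>0$, and the Morse index of $U$ is $\sum_{0\le j<\nu}d_j$. The solution $U$ is degenerate if and only if $\nu$ is an integer. See [AG2]; these results are recalled in [A, §3] and [KW, §1].
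* For fixed $\alpha$, we have $\nu\to0$ as $p\downarrow1$ and $\nu\to1+\alpha/2$ as $p\uparrow p_\alpha$. See [A, §3] and the references there.
* There are at least $\lceil\alpha/2\rceil$ distinct nonradial bifurcation points on $p\mapsto U$ [A, Theorem 2.1].

By Proposition 7, $\nu$ is strictly increasing in each parameter. So $p\mapsto\nu$ is a homeomorphism of $(1,p_\alpha)$ onto $(0,1+\alpha/2)$. The integers in this range are $1,\dots,\lceil\alpha/2\rceil$.

Define $p_j(\alpha)$ by $\nu(p_j(\alpha),\alpha)=j$. The statements about degeneracy, the Morse index and the monotonicity of $p_j$ follow. Bifurcation can occur only at a degenerate solution, so the third fact shows that the $p_j$ are exactly the bifurcation points. ∎

## 5. Proof of Theorem 1

Let $N=1$, so that $n=-1$ and $m=\alpha+1$. Theorem 2 applies with $V=0$ and $a=0$, because $\rho=x^{-2\alpha/(p+3)}$ has $\rho'''<0$. We must determine the sign of $\mu$.

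**Lemma 8.** If $(p-1)\alpha\ge3$, then $\mu<0$. If $(p-1)\alpha\le\frac{5\alpha+9}{2\alpha+4}$, and in particular if $(p-1)\alpha\le\frac94$, then $\mu>0$.

*Proof.* In place of Tanaka's comparison function we use

$$y=U\,(-U')^{1/(\alpha+1)}=UM^{1/m}.$$

Since $M=x^m\int_0^1s^\alpha U(xs)^p\,ds$, we have $y\in C^1[0,1]$. Also $y(0)=y(1)=0$, and $y>0$ on $(0,1)$.

Put $g=Y/m$, which lies in $(0,1)$ by Lemma 6. Then $\dot y/y=g-X$, and (11) gives

$$\begin{aligned}
\frac{x^2\,(y''+px^\alpha U^{p-1}y)}{y}
&=\dot g+g^2-(1+2X)g+(p-1)Z\\
&=g\Big[\alpha(1-g)+\big((p-1)\alpha-3\big)X\Big].
\end{aligned} \tag{17}$$

Let $\phi_1>0$ be the Dirichlet eigenfunction on $(0,1)$ with eigenvalue $\mu$. Integration by parts gives

$$\int_0^1(y''+px^\alpha U^{p-1}y)\,\phi_1=-\mu\int_0^1y\phi_1 .$$

If $(p-1)\alpha\ge3$, then (17) is positive, so $\mu<0$.

For the other bound, let $c=p/(2\alpha+3)$. By (11),

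$$\frac d{d\tau}\big[M(g-1+cX)\big]=cMX(1-g+X)>0 .$$

The bracket tends to $0$ at $-\infty$, so $1-g<cX$. Hence (17) is negative, and $\mu>0$, whenever

$$\frac{p\alpha}{2\alpha+3}+(p-1)\alpha\le3 .$$

This condition is equivalent to $(p-1)\alpha\le\frac{5\alpha+9}{2\alpha+4}$. ∎

**The threshold.** The substitution $\varphi=x^{1/2}\eta(\log x)$ is an isomorphism from $H_0^1(-\infty,0)$ onto $H_0^1(0,1)$, and

$$\int_0^1\big(\varphi'^2-px^\alpha U^{p-1}\varphi^2\big)\,dx=\int_{-\infty}^0\Big(\dot\eta^2+\big(\tfrac14-pZ\big)\eta^2\Big)\,d\tau .$$

Hence $\mu$ has the sign of $\frac12-\omega$.

Fix $p>1$. By Lemma 8 and continuity, there is $\alpha_*(p)$ with $\omega(p,\alpha_*(p))=\frac12$ and $\frac94<(p-1)\alpha_*(p)<3$. By Proposition 7, $\omega>\frac12$ for $\alpha>\alpha_*(p)$. The same proposition excludes $\omega\ge\frac12$ for any $\alpha<\alpha_*(p)$.

Thus $\mu$ has the sign of $\alpha_*(p)-\alpha$, and Theorem 2 gives statements 1 and 2. Proposition 7 also shows that $\alpha_*$ is strictly decreasing. Its continuity follows from the continuity of $\omega$ and the strict change of sign.

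**The branches.** We now prove statement 3. Here $b=1$. The functions $S(1,\sigma)$ and $F_0(1,\sigma)$ are jointly continuous in $(\sigma,\alpha)$, and $S(1,\cdot)$ is strictly increasing. So $F$ and $D$ are jointly continuous in $(s,\alpha)$.

Let $s(\alpha)$ be the positive zero of $D$ for $\alpha>\alpha_*(p)$, and put $s(\alpha)=0$ otherwise. By §3,

$$D<0\ \text{ on }(0,s(\alpha)),\qquad D>0\ \text{ on }(s(\alpha),1).$$

These strict signs persist under small changes of $\alpha$, so $s(\alpha)$ is continuous, including at $\alpha_*(p)$. The corresponding solution has initial data

$$u(0)=F(s(\alpha))^{1/(p-1)},\qquad u'(0)=s(\alpha)\,u(0).$$

Continuous dependence on initial data and parameters gives statement 3. ∎
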